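\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Td}{\mathbb T^d}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\allowdisplaybreaks

\begin{document}

\title{Spatial Besov Regularity for\\ Stochastic Hamilton--Jacobi and Burgers Equations,\\ Uniformly in the Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spatial Besov regularity of stochastic Hamilton--Jacobi equations with uniformly convex Hamiltonian and smooth data on the torus $\Td$, $d\ge1$. If $\alpha\tau<1$, the gradient of the solution is bounded in $L_\tau(\Omega\times[0,T];B^\alpha_{\tau,\tau})$, uniformly in the viscosity $\nu\in[0,1]$. This fails for $\alpha\tau\geq1$. Consequently, nonlinear wavelet approximation improves the viscosity-independent order of uniform approximation by exactly the factor $d/(d-1)$, and it has arbitrarily high order if $d=1$. Nothing is assumed about the shocks. The proof rests on weighted estimates for derivatives of all orders, with a weight built from the Jacobian and the remaining lifetime of the characteristics.
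\end{abstract}

\noindent\textbf{Keywords:} stochastic Burgers equation, Hamilton--Jacobi equation, Besov space, vanishing viscosity, weighted estimate, nonlinear approximation

\section{Introduction}

Can adaptive approximation of the solution of a stochastic partial differential equation (SPDE) converge faster than uniform approximation? For linear parabolic equations on Lipschitz domains, \textsc{Cioica, Dahlke, Kinzel, Lindner, Raasch, Ritter, Schilling} \cite{C+} gave a positive answer, building on \textsc{Dahlke, DeVore} \cite{DD}. For sufficiently smooth data, and for $s$ in a range determined by weighted Sobolev theory, they showed that $L_p$-Sobolev smoothness $s$ implies smoothness of every order $\alpha<sd/(d-1)$ in the scale
\begin{equation}\label{scale}
B^\alpha_{\tau,\tau},\qquad \frac1\tau=\frac\alpha d+\frac1p .
\end{equation}
In that situation the singularities lie on a set which is known in advance, the boundary. We study equations which create their own singularities, at random and moving locations. We prove that the same law $\alpha<sd/(d-1)$ holds for them, and that it is exact.

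Let $w^\kappa$, $\kappa\in\N$, be independent real Brownian motions on a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\in[0,T]},\PP)$ satisfying the usual conditions. On $\Td=\R^d/\Z^d$ we consider
\begin{equation}\label{eq}
d\varphi=\big(\nu\Delta\varphi-H(\nabla\varphi)\big)\,dt+\sum_{\kappa=1}^\infty g^\kappa\,dw^\kappa_t,\qquad \varphi(0,\cdot)=\varphi_0 .
\end{equation}
Here $\nu\in[0,1]$, the Hamiltonian $H$ is uniformly convex, and $\varphi_0$ and the $g^\kappa$ are smooth in space. We denote the solution by $\varphi^\nu$. Its gradient $u^\nu=\nabla\varphi^\nu$ solves
\begin{equation}\label{burgers}
du=\big(\nu\Delta u-\nabla[H(u)]\big)\,dt+\sum_{\kappa=1}^\infty\nabla g^\kappa\,dw^\kappa_t .
\end{equation}
For $H(P)=|P|^2/2$ these are the KPZ equation with smooth noise and the potential stochastic Burgers equation, see \cite{BK,EKMS}. For $d=1$, \eqref{burgers} is a scalar conservation law with convex flux. If $\nu=0$, the solution develops shocks. If $\nu>0$, it is smooth, but its higher Sobolev norms grow like negative powers of $\nu$, see \textsc{Boritchev} \cite{Bor}. The relevant approximation rates are therefore those whose constants do not depend on $\nu$.

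Let us recall the link between smoothness and approximation in $L_p$. Uniform approximation with $N$ parameters has order $N^{-s/d}$ for functions in $W^s_p$. Best $N$-term wavelet approximation, the benchmark for adaptive schemes, has order $N^{-\alpha/d}$ for functions in the space \eqref{scale}. Because of the shocks, the $\nu$-independent Sobolev smoothness is limited by $s_*=1+1/p$ for $\varphi^\nu$ and by $s_*=1/p$ for $u^\nu$. Our main result, Theorem \ref{main}, says that for all $\alpha,\tau>0$ with $\alpha\tau<1$,
\begin{equation}\label{intro}
\sup_{0\le\nu\le1}\int_0^T\Big(\|\varphi^\nu(t)\|_{B^{1+\alpha}_{\tau,\tau}}^\tau+\|u^\nu(t)\|_{B^\alpha_{\tau,\tau}}^\tau\Big)\,dt
\end{equation}
is bounded by a random variable with moments of all orders. By Theorem \ref{sharp}, the condition $\alpha\tau<1$ is necessary. In the scale \eqref{scale} the limit smoothness is thus $s_*d/(d-1)$, which is to be read as $\infty$ if $d=1$.

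For $\tau\ge1$ the bound follows from the classical semiconcavity estimate. The substance of the theorem is the range $\tau<1$, where derivatives of arbitrarily high order enter. The table shows the limiting exponents $r$ of the $\nu$-independent rates $N^{-r}$ for approximating $\varphi^\nu$ in $L_2$.
\begin{center}
\begin{tabular}{l|ccc}
 & $d=1$ & $d=2$ & $d=3$\\\hline
uniform approximation (sharp) & $3/2$ & $3/4$ & $1/2$\\
$N$-term approximation, from semiconcavity & $2$ & $1$ & $2/3$\\
$N$-term approximation, this paper (sharp) & $\infty$ & $3/2$ & $3/4$
\end{tabular}
\end{center}

The closest earlier result is the theorem of \textsc{DeVore, Lucier} \cite{DL}, which extends \textsc{Lucier} \cite{Lu}. For $d=1$, $\nu=0$ and no forcing, it says that the entropy solution stays in $B^\alpha_{\tau,\tau}$, $1/\tau=\alpha+1$, if the initial value lies in this space and has bounded variation. In that special case their theorem is stronger than ours, since it allows non-smooth data and holds at each fixed time. Its proof uses the algebraic structure of the inviscid solution for piecewise polynomial data in one variable. To our knowledge, no estimate of arbitrary order of this kind was known with viscosity, with forcing, or in more than one dimension. We treat all three together, in the time-integrated norms of \cite{C+}. The work on SPDEs that followed \cite{C+}, for instance \cite{CiD,CKLL}, concerns singularities caused by the boundary.

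There are also many results on the structure of solutions. \textsc{Tadmor, Tassa} \cite{TT} estimate higher derivatives between the shocks for $d=1$, $\nu=0$. \textsc{Itoh, Tanaka} \cite{IT} and \textsc{Li, Nirenberg} \cite{LN} prove that cut loci have finite Hausdorff measure in codimension one. Expansions in powers of $\nu$ are known on compact subsets of the regular region, see \textsc{Fleming, Souganidis} \cite{FS}, and near shocks of prescribed type, see \cite{GX,WYZ}. For \eqref{intro} one needs estimates that remain quantitative up to the singular set, however degenerate it is.

Our proof has the architecture of \cite{C+,DD}: a weighted derivative estimate is combined with the integrability of negative powers of the weight. The main task is to find a substitute for the distance to the boundary. Almost every point $(t,x)$ is reached by a unique minimizing characteristic of the inviscid equation. Up to truncation, let $\sigma$ be the time for which it will remain minimizing, and let $\ell$ be the smallest singular value of the Jacobian of the characteristic flow. We show that
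\[
\rho=\ell\,\sigma
\]
is, up to a logarithm, a length on which $u^\nu$ is smooth \emph{for all $\nu$ simultaneously}. If $\ell^2\sigma/\nu$ is large, this follows from an expansion in powers of $\nu$ in a tube around the characteristic. Otherwise it follows from parabolic regularity at the length $\sqrt{\nu\sigma}$. The two lengths agree exactly at the transition. Finally, $\rho^{-\beta}$ is integrable for every $\beta<1$, because the Jacobian in the change to Lagrangian coordinates cancels the factor $\ell^{-\beta}$.

We use three known ideas. The two-sided bounds by paraboloids in Lemma \ref{geom} go back to Mather's graph theorem and weak KAM theory \cite{Fa}; see also \cite{CCHW}. The formal expansion in Lemma \ref{wkb} is that of \cite{FS}. The rate $\nu\log(1/\nu)$ in Lemma \ref{apriori} is due to \textsc{Cirant, Goffi} \cite{CG} and \textsc{Chaintron, Daudin} \cite{CD}.

Section \ref{prelim} fixes the function spaces and the notion of solution. Section \ref{weighted} introduces the weight and proves the weighted estimate. Section \ref{results} contains the Besov regularity theorem, its sharpness, the approximation rates and some examples. Appendix \ref{app} proves the a priori bounds in the form needed here.

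\section{Preliminaries}\label{prelim}

\subsection{Notation}

Functions on $\Td$ are identified with periodic functions on $\R^d$, and function spaces are taken over $\Td$. The symbols $\nabla$, $\Delta$ and $D^j$ denote spatial derivatives, $|\cdot|$ is the Euclidean or the operator norm, and $B(x,r)$ is an open ball. Norms of vector fields are defined in the same way as those of scalar functions.

\subsection{Besov spaces and wavelet approximation}

Let $\Delta^n_hf(x)=\sum_{j=0}^n(-1)^{n-j}\binom njf(x+jh)$ and $\omega^n(\eta,f)_\tau=\sup_{|h|\le\eta}\|\Delta_h^nf\|_{L_\tau}$.

\begin{definition}
For $\alpha,\tau\in(0,\infty)$ and an integer $n>\alpha$, the space $B^\alpha_{\tau,\tau}$ consists of all $f\in L_\tau$ with
\[
\|f\|_{B^\alpha_{\tau,\tau}}^\tau:=\|f\|_{L_\tau}^\tau+\int_0^1\eta^{-\alpha\tau}\,\omega^n(\eta,f)_\tau^\tau\,\frac{d\eta}\eta<\infty .
\]
\end{definition}

Different choices of $n$ give equivalent quasi-norms, and $B^s_{p,p}=W^s_p$ for $p>1$ and non-integer $s$. By Fatou's lemma, the quasi-norm is lower semicontinuous under convergence in $L_\tau$.

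Fix $p\in(1,\infty)$ and a periodic wavelet basis whose smoothness and number of vanishing moments exceed the orders under consideration. Let $E_N(f)_p$ be the error in $L_p$ of the best approximation of $f$ by $N$ elements of the basis. We use the following facts, see \textsc{DeVore} \cite{DeV} and \textsc{Cohen} \cite[Chapters 3 and 4]{Co}.

\begin{thm}\label{jackson}
If $1/\tau=\alpha/d+1/p$, then $E_N(f)_p\le \mathrm{const}\cdot N^{-\alpha/d}\|f\|_{B^\alpha_{\tau,\tau}}$. Conversely, $E_N(f)_p=O(N^{-s/d})$ for some $s>\alpha$ implies $f\in B^\alpha_{\tau,\tau}$. If approximation by all wavelets up to a given level has order $N^{-s/d}$, then $f\in B^{s'}_{p,p}$ for $0<s'<s$.
\end{thm}

\subsection{Stochastic Hamilton--Jacobi equations}

Let $K\ge4$ be an integer. It will be chosen in dependence on $\alpha$ and $\tau$.

\begin{ass}\label{A}
(i) $H\in C^\infty(\R^d)$, all derivatives of $H$ of order at least two are bounded, and $\theta I\le D^2H\le\Lambda I$ for constants $0<\theta\le\Lambda$.

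(ii) $\varphi_0$ is an $\mathcal F_0$-measurable element of $C^K$, and $\E\exp(k\|\varphi_0\|_{C^K})<\infty$ for all $k>0$.

(iii) The $g^\kappa$ are predictable processes in $W_2^{K+d}$, and $\sum_\kappa\|g^\kappa(\omega,t)\|^2_{W_2^{K+d}}\le G^2$ for a constant $G$.
\end{ass}

We put
\[
F(t)=\sum_\kappa\int_0^tg^\kappa(s)\,dw^\kappa_s,\qquad R=2+\|\varphi_0\|_{C^K}+\sup_{t\le T}\|F(t)\|_{C^K}.
\]
The process $F$ is a continuous martingale in $W_2^{K+d}\subset C^K$. By It\^o's formula, the process $\cosh(k\|F(t)\|_{W_2^{K+d}})\,e^{-k^2G^2t/2}$ is a supermartingale for every $k>0$. Hence $\sup_t\|F(t)\|_{C^K}$ has Gaussian tails, and
\begin{equation}\label{expmom}
\E\,e^{kR}<\infty\qquad\text{for all }k>0 .
\end{equation}

\begin{definition}
The solution of \eqref{eq} is $\varphi^\nu=\psi^\nu+F$, where, for each $\omega$, $\psi^\nu$ is the periodic viscosity solution of
\begin{equation}\label{psi}
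\partial_t\psi+H(\nabla\psi+\nabla F)=\nu\Delta\psi+\nu\Delta F,\qquad\psi(0,\cdot)=\varphi_0 .
\end{equation}
\end{definition}

The Hamiltonian $\cH(t,x,P)=H(P+\nabla F(t,x))$ satisfies $|\nabla_x\cH|\le\mathrm{const}\cdot(1+|P|)$. Thus the comparison principle holds and the solution is unique \cite{CIL}. Existence follows from Remark \ref{smooth} below.

All our estimates are pathwise. We call the data \emph{smooth} if $\varphi_0$ and $F$ are $C^\infty$ in all variables, including $t$; in this context we do not require $F(0)=0$. The following convention keeps track of the dependence on $\omega$.

\medskip\noindent\textbf{Constants.} $C_0$ denotes positive constants that depend only on $d$, $T$, $H$ and the fixed exponents and orders of differentiation. $C$ denotes positive numbers bounded by $e^{C_0R}$, and $c$ denotes reciprocals of such numbers. They may change from line to line. They never depend on $\nu$, on the point under consideration, or on time derivatives of $F$.

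\begin{lem}\label{apriori}
For smooth data, $\psi^\nu$ is smooth if $\nu>0$. For all $\nu\in[0,1]$,
\begin{equation}\label{semiconc}
|\psi^\nu|\le C,\qquad|\nabla\psi^\nu|\le C_0R,\qquad D^2\psi^\nu\le C_0R\,I,
\end{equation}
in the sense of distributions if $\nu=0$. For $\nu\in(0,1]$,
\begin{equation}\label{rate}
|\psi^\nu-\psi^0|\le C\nu\log(e/\nu).
\end{equation}
\end{lem}

The proof is given in Appendix \ref{app}.

\begin{rem}\label{smooth}
General data can be approximated in $C^K\times C([0,T];C^K)$ by smooth data. By \eqref{semiconc} and comparison, the corresponding solutions converge uniformly. Their limit solves \eqref{psi} and satisfies \eqref{semiconc} and \eqref{rate}. Uniform convergence of uniformly semiconcave functions implies that the gradients converge almost everywhere. Hence, for each $t$, the gradients converge in every $L_\tau$. The same is true for the limit $\nu\to0$. By lower semicontinuity, it suffices to prove Besov estimates for smooth data and $\nu>0$.
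\end{rem}

\section{Weighted derivative estimates}\label{weighted}

In this section the data are smooth and deterministic. We fix $n\in\N$ and take $K$ sufficiently large in terms of $n$. Only finitely many derivatives will be used.

\subsection{Characteristics and the weight}

Let $H^*$ be the Legendre transform of $H$, and let $\cL(t,x,v)=H^*(v)-\nabla F(t,x)\cdot v$ be the Lagrangian of $\cH$. We recall the classical representation
\begin{equation}\label{var}
\psi^0(t,x)=\min\Big\{\varphi_0(\gamma(0))+\int_0^t\cL(s,\gamma,\dot\gamma)\,ds\;:\;\gamma(t)=x\Big\},
\end{equation}
see \textsc{Cannarsa, Sinestrari} \cite[Chapter 6]{CS}. Every minimizer is a characteristic $s\mapsto X_s(q)$, where
\begin{equation}\label{flow}
\dot X=\nabla_P\cH(s,X,P),\qquad\dot P=-\nabla_x\cH(s,X,P),\qquad X_0(q)=q,\quad P_0(q)=\nabla\varphi_0(q).
\end{equation}
Along a characteristic, $P=\nabla_v\cL$ and $\dot P=\nabla_x\cL$. Restrictions of minimizers to initial time intervals are minimizers. We define the \emph{lifetime}
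\[
T^*(q)=\max\{t\in[0,T]:\ X_\cdot(q)\text{ is a minimizer on }[0,t]\}.
\]
It is periodic and upper semicontinuous in $q$.

\begin{lem}\label{geom}
Let $0\le s\le T^*(q)$ and $z=X_s(q)$.

{\bf(a)} We have $|P_s(q)|\le C_0R$. For $|q'-q|\le c$, the function $P_s$ and the derivatives of $(X_s,P_s)$ of orders $1,\dots,K-2$ are bounded by $C$ at $q'$. Moreover, for all $\xi\in\R^d$,
\begin{equation}\label{upper}
\psi^0(s,z+\xi)\le\psi^0(s,z)+P_s(q)\cdot\xi+C|\xi|^2 .
\end{equation}

{\bf(b)} If $\varsigma:=T^*(q)-s>0$, then
\begin{align}
\psi^0(s,z+\xi)&\ge\psi^0(s,z)+P_s(q)\cdot\xi-C|\xi|^2/\varsigma&&\text{for all }\xi\in\R^d,\label{lower}\\
|q'-q|&\le C\,|X_s(q')-z|/\varsigma&&\text{whenever }T^*(q')\ge s,\label{lip}\\
|DX_s(q)^{-1}|&\le C/\varsigma .\label{inv}
\end{align}
\end{lem}

\begin{proof}
Write $\gamma=X_\cdot(q)$. Since $D^2H^*\le\theta^{-1}I$, Taylor's formula and the Euler--Lagrange equation give, for every Lipschitz curve $\eta$ and $s_1<s_2\le T^*(q)$,
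\begin{equation}\label{taylor}
\int_{s_1}^{s_2}\!\big(\cL(r,\gamma+\eta,\dot\gamma+\dot\eta)-\cL(r,\gamma,\dot\gamma)\big)dr\le\big[P_r(q)\cdot\eta(r)\big]_{s_1}^{s_2}+C\int_{s_1}^{s_2}\!\big((1+|\dot\gamma|)|\eta|^2+|\dot\eta|^2\big)dr .
\end{equation}
Take $\eta\equiv\xi$ on $[0,s]$ and use $\gamma+\xi$ as a competitor in \eqref{var}. This gives \eqref{upper}, at first with a constant depending on $\sup|\dot\gamma|$. In particular, $P_s(q)$ is a supergradient of $\psi^0(s,\cdot)$, so $|P_s(q)|\le C_0R$ by \eqref{semiconc}. Hence $|\dot\gamma|\le C_0R$ on $[0,T^*(q)]$, and \eqref{upper} holds as stated.

On a convex region $\{|P|\le C_0R\}$, the vector field $(DH(P+\nabla F),\,-D^2F\,DH(P+\nabla F))$ in \eqref{flow} has Lipschitz constant at most $C_0R$ with respect to the norm $R|x|+|P|$. By Gronwall's inequality, the characteristics with $|q'-q|\le c$ stay in such a region up to time $T^*(q)$. The bounds on the derivatives follow inductively from the variational equations, which all have the same linear part. This proves (a).

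For \eqref{lower}, apply \eqref{taylor} on $[s,s+\varsigma]$ with $\eta(r)=(1-(r-s)/\varsigma)\xi$. By dynamic programming,
\[
\psi^0(s+\varsigma,\gamma(s+\varsigma))\le\psi^0(s,z+\xi)+\int_s^{s+\varsigma}\cL(r,\gamma,\dot\gamma)\,dr-P_s(q)\cdot\xi+C|\xi|^2/\varsigma .
\]
The left side equals $\psi^0(s,z)+\int_s^{s+\varsigma}\cL(r,\gamma,\dot\gamma)\,dr$, and \eqref{lower} follows.

Now let $T^*(q')\ge s$ and $z'=X_s(q')$. Bound $\psi^0(s,z'+\xi)$ from below by \eqref{lower} at $z$. Bound it from above by \eqref{upper}, first at $z'$ and then at $z$. The result is
\[
(P_s(q)-P_s(q'))\cdot\xi\le C\big(|z'-z|^2+|\xi|^2\big)/\varsigma\qquad\text{for all }\xi .
\]
Optimizing in $\xi$ gives $|P_s(q)-P_s(q')|\le C|z'-z|/\varsigma$. Gronwall's inequality, backward in time, yields \eqref{lip}.

Finally, for a unit vector $e$ and $\varepsilon>0$, let $q_\varepsilon$ be the starting point of a minimizer ending at $(s,z+\varepsilon e)$. By \eqref{lip}, $(q_\varepsilon-q)/\varepsilon$ is bounded by $C/\varsigma$. Each of its limit points as $\varepsilon\to0$ is mapped to $e$ by $DX_s(q)$. This proves \eqref{inv}.
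\end{proof}

By \eqref{lip}, the map $X_t$ is injective on $\{T^*>t\}$. Hence the following definition is unambiguous.

\begin{definition}
For $0<t<T^*(q)$ and $x=X_t(q)$, let
\[
\sigma=\min\{1,\,t,\,T^*(q)-t\},\qquad\ell=\min\{1,\,|DX_t(q)^{-1}|^{-1}\},\qquad\rho(t,x)=\ell\sigma .
\]
\end{definition}

The weight $\rho$ does not depend on $\nu$. By \eqref{inv},
\begin{equation}\label{sigmaell}
\sigma\le C\ell .
\end{equation}

\begin{lem}\label{integrable}
The weight is defined almost everywhere on $(0,T)\times\Td$. For fixed $\beta\in(0,1)$,
\[
\int_0^T\!\!\int_{\Td}\rho(t,x)^{-\beta}\,dx\,dt\le C .
\]
\end{lem}

\begin{proof}
Every $x$ is of the form $X_t(q)$ with $T^*(q)\ge t$. For all but countably many $t$ the set $\{T^*=t\}$ is a null set, and so is its image under the smooth map $X_t$. This proves the first claim. On $\{T^*>t\}$ we have $|\det DX_t|\le C\ell$ by Lemma \ref{geom}(a). Changing variables and using $\ell\le1$, we obtain
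\[
\int_0^T\!\!\int_{\Td}\rho^{-\beta}\,dx\,dt\le C\int_{\Td}\int_0^{T^*(q)}\ell^{1-\beta}\sigma^{-\beta}\,dt\,dq\le C\Big(T+\frac2{1-\beta}\Big).\qedhere
\]
\end{proof}

\subsection{Estimates for the viscous solutions}

The following theorem takes the place of the weighted Sobolev estimate used in \cite{C+}.

\begin{thm}\label{pointwise}
Let $\rho=\rho(t,x)$ be defined. Then, for all $\nu\in(0,1]$,
\[
|D^j\psi^\nu(t,y)|\le C\Big(\frac{\log(e/\rho)}\rho\Big)^{j-1},\qquad|y-x|\le c\rho,\quad2\le j\le n+1 .
\]
\end{thm}

For the rest of this section we fix $\nu\in(0,1]$ and $0<t<T^*(q)$. We write $\gamma(s)=X_s(q)$, $x=\gamma(t)$ and
\[
L=\log(e/\nu),\qquad\Theta=\frac{\ell^2\sigma}\nu .
\]
One may think of $\Theta$ as a local Reynolds number. The first lemma holds for all $\Theta$, but it is efficient only if $\Theta$ is of moderate size.

\begin{lem}\label{parabolic}
For $|y-x|\le\rho$ and $2\le j\le n+2$,
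\[
|D^j\psi^\nu(t,y)|\le C\Big(\frac{\Theta+L}\rho\Big)^{j-1}.
\]
\end{lem}

\begin{proof}
Put $M=\Theta+L\geq1$, $v=\min\{1,(\nu M/\sigma)^{1/2}\}$ and $\delta=v\sigma/M$. Since $\nu M/\sigma\ge\ell^2$, we have $v\ge\ell$. Therefore
\begin{equation}\label{scales}
\rho\le v\sigma,\qquad\rho/M\le\delta\le v\sigma,\qquad\delta v\le\nu,\qquad\delta^2/\nu\le\sigma\le t .
\end{equation}
For $s\in[t-\sigma,t]$ we follow the characteristic and set
\[
\Phi(s,\xi)=\psi^\nu(s,\gamma(s)+\xi)-\psi^0(s,\gamma(s))-P_s(q)\cdot\xi .
\]
We claim that
\begin{equation}\label{gradPhi}
|\nabla\Phi(s,\xi)|\le Cv\qquad\text{for }|\xi|\le2v\sigma .
\end{equation}
If $v=1$, this follows from \eqref{semiconc}. If $v<1$, then $\nu L\le v^2\sigma$. So \eqref{rate}, \eqref{upper} and \eqref{lower} give $|\Phi|\le Cv^2\sigma$ for $|\xi|\le3v\sigma$. Since $D^2\Phi\le CI$, every unit vector $e$ satisfies
\[
-v\sigma\,\nabla\Phi(s,\xi)\cdot e\le\Phi(s,\xi)-\Phi(s,\xi+v\sigma e)+Cv^2\sigma^2\le Cv^2\sigma ,
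\]
which proves \eqref{gradPhi}.

From \eqref{psi}, \eqref{flow} and $\frac d{ds}\psi^0(s,\gamma(s))=P_s\cdot\dot\gamma-\cH$ we obtain
\[
\partial_s\Phi+\Gamma(s,\xi,\nabla\Phi)=\nu\Delta\Phi+\nu\Delta F(s,\gamma(s)+\xi).
\]
Here $\Gamma(s,\xi,\eta)$ is $\cH(s,\gamma(s)+\xi,P_s(q)+\eta)$ minus its first order Taylor polynomial in $(\xi,\eta)$ at the origin. For $|\xi|+|\eta|\le Cv$ we have $|\Gamma|\le Cv^2$ and $|D\Gamma|\le Cv$, and the higher derivatives in $(\xi,\eta)$ are bounded by $C$.

Now rescale:
\[
V(s,\xi)=(v\delta)^{-1}\,\Phi\big(t+\delta^2s/\nu,\ y-x+\delta\xi\big),\qquad-1\le s\le0,\quad|\xi|\le1 .
\]
By \eqref{scales} and \eqref{gradPhi}, $V$ is well defined and $|\nabla V|\le C$. It solves $\partial_sV-\Delta V=\widehat\Gamma(s,\xi,\nabla V)$, where
\[
\widehat\Gamma(s,\xi,Z)=-\frac\delta{\nu v}\,\Gamma(\,\cdot\,,y-x+\delta\xi,vZ)+\frac\delta v\,\Delta F .
\]
We have $\delta/(\nu v)\le v^{-2}$ and $\delta\le v$. Hence $\widehat\Gamma$ and its derivatives in $(\xi,Z)$ up to order $n+2$ are bounded by $C$ for $|Z|\le C$.

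The derivative $V_i=\partial_iV$ solves $\partial_sV_i-\Delta V_i=\partial_if$ with $f=\widehat\Gamma(s,\xi,\nabla V)$. Let $\|\cdot\|_{k,Q}$ be the supremum in time of the spatial $C^k$-norm on a cylinder $Q$. For $k\in\{0,\frac12,1,\dots\}$ and a smaller cylinder $Q'$ with the same top centre,
\[
\|V_i\|_{k+1/2,Q'}\le C_0\big(\|V_i\|_{k,Q}+\|f\|_{k,Q}\big).
\]
This follows from a cut-off, Duhamel's formula and the bound $\|\nabla e^{s\Delta}\|_{C^k\to C^{k+1/2}}\le C_0s^{-3/4}$ for $s\le1$. The norm $\|f\|_{k,Q}$ is bounded by a polynomial in $C$ and $\|\nabla V\|_{k,Q}$. After $2n+2$ steps we obtain $|D^jV(0,0)|\le C$ for $2\le j\le n+2$. Thus $|D^j\psi^\nu(t,y)|\le Cv\delta^{1-j}\le C(M/\rho)^{j-1}$.
\end{proof}

The second lemma treats large $\Theta$. Put $m_*=(n+1)^2$.

\begin{lem}\label{wkb}
There are constants $C_1\geq1$ and $\lambda_1\le1$, of type $C$ and $c$ respectively, with the following property. If $\Theta\ge C_1L$, there is a smooth function $a(t,\cdot)$ on $B(x,\lambda_1\rho)$ such that
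\[
|\psi^\nu(t,\cdot)-a(t,\cdot)|\le C\nu\,\Theta^{-m_*},\qquad|D^ja(t,\cdot)|\le C\rho^{1-j}\quad\text{for }2\le j\le n+2 .
\]
\end{lem}

\begin{proof}
For $s\in[0,t]$ let
\[
\ell_s=\ell+t-s,\qquad\sigma_s=\sigma+t-s,\qquad J_s=DX_s(q).
\]
By \eqref{sigmaell}, $\sigma_s\le C\ell_s$ and $\nu/\ell^3\le C/\Theta$. We take $C_1$ so large that $\nu\le\ell^3$.

\smallskip
\emph{Step 1: a tube in which $\psi^0$ is smooth.} By \eqref{inv}, the smallest singular value of $J_s$ is at least $c(t-s)$. Since $|\dot J_s|\le C$, it is also at least $\ell-C(t-s)$. Together these bounds give
\begin{equation}\label{Jinv}
|J_s^{-1}|\le C/\ell_s .
\end{equation}
Choose $c_1$ so small that $|J_s^{-1}(DX_s-J_s)|\le1/2$ on $B_s:=B(q,c_1\ell_s)$. Then $X_s$ is a diffeomorphism on $B_s$, it satisfies $|DX_s^{-1}|\le C/\ell_s$ there, and $X_s(B_s)\supset B(\gamma(s),c\ell_s^2)$. The balls $B_s$ grow as $s$ decreases, so we can integrate along the characteristics starting in $B_s$ from time $0$ to time $s$. Define
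\[
a_0(s,X_s(q'))=\varphi_0(q')+\int_0^s\cL(r,X_r(q'),\dot X_r(q'))\,dr,\qquad q'\in B_s .
\]
By the method of characteristics, $a_0$ is a classical solution of \eqref{psi} with $\nu=0$, and $\nabla a_0(s,X_s)=P_s$.

For $\lambda>0$ consider the tube
\[
\cT=\{(s,z):\ 0\le s\le t,\ |z-\gamma(s)|\le\lambda\ell_s\sigma_s\}.
\]
If $\lambda\le c_2$ with $c_2$ small enough, $\cT$ lies in the domain of $a_0$. Moreover, $T^*(q)-s\ge\sigma_s$. So \eqref{lip} shows that every minimizer ending at $(s,z)\in\cT$ starts within distance $C\lambda\ell_s<c_1\ell_s$ of $q$. Hence
\begin{equation}\label{agree}
\psi^0=a_0\quad\text{on }\cT .
\end{equation}

\emph{Step 2: the expansion.} Let $U=\nabla a_0+\nabla F$ and $b_0=DH(U)$, so that $\dot X_s=b_0(s,X_s)$. For $1\le m\le m_*$ define $a_m$ by $a_m(0,\cdot)=0$ and $(\partial_s+b_0\cdot\nabla)a_m=f_m$, where
\[
f_m=\Delta a_{m-1}+\mathbf 1_{\{m=1\}}\Delta F-\sum_{j=2}^m\frac1{j!}\sum_{\substack{m_1+\dots+m_j=m\\m_i\ge1}}D^jH(U)[\nabla a_{m_1},\dots,\nabla a_{m_j}].
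\]
We set $a=\sum_{m=0}^{m_*}\nu^ma_m$.

To estimate these functions, regard them as functions of $(s,q')$ with $q'\in B_s$. Write $f\in S^k$ if $|D_{q'}^if|\le C\ell_s^{-k-i}$ for all of the finitely many orders $i\geq0$ that are needed. The following rules hold:
\begin{itemize}
\item $S^kS^{k'}\subset S^{k+k'}$, and $S^k\subset S^{k'}$ if $k\le k'$.
\item $DX_s^{-1}\in S^1$. Hence $D_{q'}f\in S^k$ implies $\nabla f\in S^{k+1}$, and $f\in S^k$ implies $\nabla f\in S^{k+2}$.
\item Integration over $[0,s]$ with $q'$ fixed maps $S^k$ to $S^{k-1}$ if $k>1$.
\end{itemize}
The functions $\nabla a_0$, $b_0$, $D^jH(U)$ and $\Delta F$ have $q'$-derivatives bounded by $C$. In particular,
\begin{equation}\label{b0}
D^2a_0\in S^1,\qquad Db_0\in S^1,\qquad D^2b_0\in S^3 .
\end{equation}
We claim that $f_m\in S^{3m-2}$ and $\nabla a_m\in S^{3m-1}$ for $m\ge1$. First, $f_1\in S^1$ by \eqref{b0}. If $f_m\in S^{3m-2}$, then $D_{q'}f_m\in S^{3m-1}$, so $D_{q'}a_m\in S^{3m-2}$. This gives $\nabla a_m\in S^{3m-1}$ and $\Delta a_m\in S^{3(m+1)-2}$. A $j$-linear term in $f_{m+1}$ belongs to $S^{3(m+1)-j}$, where $j\ge2$. Thus $f_{m+1}\in S^{3(m+1)-2}$, and the claim follows.

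Integrating $f_m$, we find $|a_1|\le C\log(e/\ell)\le CL$ and $|a_m|\le C\ell_s^{3-3m}$ for $m\ge2$. Since $\nu\le\ell_s^3$, we conclude that
\begin{equation}\label{abounds}
|a-a_0|\le C\nu L,\qquad|\nabla a-\nabla a_0|\le C\nu\ell_s^{-2},\qquad|D^ja|\le C\ell_s^{3-2j}\quad(2\le j\le n+2).
\end{equation}
At $s=t$, the last bound and $\rho\le C\ell^2$ give the asserted estimate for $D^ja(t,\cdot)$.

Let $\mathcal R=\partial_sa+H(\nabla a+\nabla F)-\nu\Delta a-\nu\Delta F$, and expand $H$ around $U$ to order $m_*$. By construction, all terms with a power $\nu^m$, $m\le m_*$, cancel. What remains consists of $-\nu^{m_*+1}\Delta a_{m_*}$, multilinear terms bounded by $C\ell_s^2(\nu/\ell_s^3)^m$ with $m>m_*$, and a Taylor remainder bounded by $C(\nu/\ell_s^2)^{m_*+1}$. Hence
\begin{equation}\label{resid}
|\mathcal R(s,\cdot)|\le\varepsilon(s):=C\nu^{m_*+1}\ell_s^{-3m_*-1},\qquad\int_0^t\varepsilon(s)\,ds\le C\nu\Big(\frac\nu{\ell^3}\Big)^{m_*}\le C\nu\,\Theta^{-m_*}.
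\end{equation}

\emph{Step 3: the backward diffusion stays in the tube.} Let $b=DH(\nabla a+\nabla F)$, and let $W$ be an auxiliary $d$-dimensional Brownian motion with law $\mathbf P$. For $|y-x|\le\lambda_1\rho$, where $\lambda_1<\lambda$, solve
\[
dY_r=-b(t-r,Y_r)\,dr+\sqrt{2\nu}\,dW_r,\qquad Y_0=y,
\]
up to the first time $\vartheta$ at which $r=t$ or $(t-r,Y_r)$ reaches the lateral boundary of $\cT$. Consider the event
\[
\mathcal G=\{\sqrt{2\nu}\,|W_r|\le\lambda_1\ell\,(\sigma+r)\ \text{ for all }r\ge0\}.
\]
A real Brownian motion crosses the line $k_1+k_2r$, $k_1,k_2>0$, with probability $e^{-2k_1k_2}$. Applying this to each coordinate gives
\begin{equation}\label{exit}
\mathbf P(\mathcal G^c)\le2d\,e^{-\lambda_1^2\Theta/d}.
\end{equation}
We show that $\vartheta=t$ on $\mathcal G$, if $\lambda$, $\lambda_1$ and $C_1$ are chosen suitably.

Put $\xi_r=Y_r-\gamma(t-r)$, $\zeta_r=\xi_r-\sqrt{2\nu}\,W_r$ and $A_s=Db_0(s,\gamma(s))$. By \eqref{b0} and \eqref{abounds}, for $r\le\vartheta$,
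\[
\dot\zeta_r=-A_{t-r}\zeta_r+h_r,\qquad|h_r|\le C\Big(\frac{\sqrt\nu\,|W_r|}{\ell+r}+\frac{|\xi_r|^2}{(\ell+r)^3}+\frac\nu{(\ell+r)^2}\Big).
\]
We have $|\xi_r|\le\lambda(\ell+r)(\sigma+r)$ and $\sigma+r\le C(\ell+r)$. On $\mathcal G$ it follows that
\[
\frac{|h_r|}{\ell+r}\le C\big(\lambda_1+\lambda^2+\Theta^{-1}\big).
\]
Since $\dot J_s=A_sJ_s$, the propagator of the equation for $\zeta$ from $r'$ to $r\ge r'$ is $J_{t-r}J_{t-r'}^{-1}$. By \eqref{Jinv},
\[
|J_{t-r}J_{t-r'}^{-1}|\le1+|J_{t-r}-J_{t-r'}|\,|J_{t-r'}^{-1}|\le C\,\frac{\ell+r}{\ell+r'} .
\]
Variation of constants and $|\zeta_0|\le\lambda_1\ell\sigma$ now give, on $\mathcal G$,
\[
|\xi_r|\le C_2\big(\lambda_1+\lambda^2+\Theta^{-1}\big)(\ell+r)(\sigma+r),\qquad r\le\vartheta,
\]
where $C_2\ge1$ does not depend on $\lambda$, $\lambda_1$ or $C_1$. Choose $\lambda=\min\{c_2,1/(4C_2)\}$, $\lambda_1=\lambda/(4C_2)$ and $C_1\ge4C_2/\lambda$. Then $|\xi_r|\le\frac34\lambda(\ell+r)(\sigma+r)$, so the lateral boundary is not reached on $\mathcal G$.

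\smallskip
\emph{Step 4: comparison.} Let $\chi=\psi^\nu-a$ and $\mathcal A=\partial_s+b\cdot\nabla-\nu\Delta$. Then $\chi(0,\cdot)=0$. By \eqref{rate}, \eqref{agree} and \eqref{abounds}, $|\chi|\le C\nu L$ on $\cT$. Subtracting the equations for $\psi^\nu$ and $a$ gives
\[
\mathcal A\chi=-\mathcal R-\mathcal Q,\qquad0\le\mathcal Q\le\tfrac\Lambda2|\nabla\chi|^2,
\]
where $\mathcal Q$ is the second order Taylor remainder of $H$. For smooth $f$, the process $f(t-r,Y_r)$ has drift $-\mathcal Af$. Since $\mathcal A\chi\le\varepsilon$, It\^o's formula yields
\[
\chi(t,y)\le\int_0^t\varepsilon\,ds+C\nu L\,\mathbf P(\mathcal G^c).
\]
For the opposite bound let $\mu=\Lambda/(2\nu)$ and $\Xi=e^{-\mu\chi}$. Then
\[
\mathcal A\Xi=\mu\,\Xi\,\big(\mathcal R+\mathcal Q-\nu\mu|\nabla\chi|^2\big)\le\mu\varepsilon\,\Xi .
\]
Thus $\Xi(t-r,Y_r)\exp(\mu\int_{t-r}^t\varepsilon\,ds)$, stopped at $\vartheta$, is a bounded submartingale. At time $\vartheta$ we have $\Xi=1$ on $\mathcal G$, and $\Xi\le e^{CL}$ in any case. Taking expectations and then logarithms, we get
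\[
-\chi(t,y)\le\int_0^t\varepsilon\,ds+\mu^{-1}e^{CL}\,\mathbf P(\mathcal G^c).
\]
The constant in $e^{CL}$ does not depend on $C_1$. By \eqref{exit}, we can therefore enlarge $C_1$ so that $\Theta\ge C_1L$ implies
\[
\big(L+e^{CL}\big)\,\mathbf P(\mathcal G^c)\le4d\,e^{-\lambda_1^2\Theta/(2d)}\le C\,\Theta^{-m_*}.
\]
Together with \eqref{resid}, this gives $|\chi(t,y)|\le C\nu\Theta^{-m_*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
Suppose first that $\Theta<C_1L$. Then $\rho^2\le\ell^2\sigma\le C_1\nu L\le C\sqrt\nu$. Hence $L\le C\log(e/\rho)$, and so $\Theta+L\le C\log(e/\rho)$. The assertion follows from Lemma \ref{parabolic}.

Now let $\Theta\ge C_1L$, $2\le j\le n+1$ and $\chi=\psi^\nu(t,\cdot)-a(t,\cdot)$. By Lemmas \ref{parabolic} and \ref{wkb}, on $B(x,\lambda_1\rho)$ we have
\[
|\chi|\le C\nu\,\Theta^{-m_*},\qquad|D^{j+1}\chi|\le C(\Theta/\rho)^j .
\]
For $|y-x|\le\lambda_1\rho/2$, apply the interpolation inequality on the ball around $y$ of radius $\delta=\frac12\lambda_1\rho\,\Theta^{-j}$:
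\[
|D^j\chi(y)|\le C_0\big(\delta^{-j}\sup|\chi|+\delta\sup|D^{j+1}\chi|\big)\le C\big(\nu\,\Theta^{j^2-m_*}\rho^{-j}+\rho^{1-j}\big).
\]
Since $j^2\le m_*$ and $\nu=\ell\rho/\Theta\le\rho$, the right side is at most $C\rho^{1-j}$. Adding the bound for $D^ja$ completes the proof.
\end{proof}

\section{Besov regularity for stochastic Hamilton--Jacobi equations}\label{results}

We return to the stochastic equation \eqref{eq} and state the main result.

\begin{thm}\label{main}
Let $d\ge1$, and let $\alpha,\tau>0$ satisfy $\alpha\tau<1$. There is an integer $K=K(\alpha,\tau)$ such that, under Assumption \ref{A}, almost surely
\begin{equation}\label{mainineq}
\sup_{0\le\nu\le1}\int_0^T\Big(\|\varphi^\nu(t)\|_{B^{1+\alpha}_{\tau,\tau}}^\tau+\|u^\nu(t)\|_{B^\alpha_{\tau,\tau}}^\tau\Big)\,dt\le e^{C_0R}.
\end{equation}
The constant $C_0$ depends only on $d$, $T$, $H$, $\alpha$ and $\tau$. The right side has moments of all orders. In particular, the families $(\varphi^\nu)_{\nu\in[0,1]}$ and $(u^\nu)_{\nu\in[0,1]}$ are bounded in
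\[
L_\tau(\Omega\times[0,T];B^{1+\alpha}_{\tau,\tau})\quad\text{and}\quad L_\tau(\Omega\times[0,T];B^\alpha_{\tau,\tau}),
\]
respectively.
\end{thm}

\begin{rem}
The estimate \eqref{mainineq} is deterministic and holds for every $F\in C([0,T];C^K)$. No non-degeneracy of the noise is required. The integration in time is used only in Lemma \ref{integrable}, and it is needed there: at the instant when a generic one-dimensional shock forms at $x=0$, the weight behaves like $|x|^{4/3}$. We make no claim about prescribed times, or about the limit $T\to\infty$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\alpha\tau<\beta<\beta'<1$ and an integer $n>1/\tau$. Then $n>\alpha$ and $n\tau>\beta$. Let $K$ be as in Section \ref{weighted} for this $n$. By Remark \ref{smooth}, we may assume that the data are smooth and $\nu>0$.

Let $\rho=\rho(t,x)$ be defined, and put $\tilde\rho=\rho/\log(e/\rho)$. We claim that, for $|h|\le\eta\le1$,
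\begin{equation}\label{diff}
|\Delta_h^nu^\nu(t,x)|+\eta^{-1}|\Delta_h^{n+1}\varphi^\nu(t,x)|\le C\min\{1,\eta/\tilde\rho\}^n .
\end{equation}
The left side is always bounded by $C$, because $|\nabla\varphi^\nu|\le C$. This proves \eqref{diff} if $(n+1)\eta>c\rho$, where $c$ is the constant of Theorem \ref{pointwise}. Otherwise, the differences involve only points in the ball of that theorem. There $|D^{n+1}\varphi^\nu|\le|D^{n+1}\psi^\nu|+|D^{n+1}F|\le C\tilde\rho^{-n}$, and \eqref{diff} follows.

Next,
\[
\min\{1,\eta/\tilde\rho\}^{n\tau}\le(\eta/\tilde\rho)^\beta\le C_0\,\eta^\beta\rho^{-\beta'} .
\]
Raise \eqref{diff} to the power $\tau$, integrate over $x$ and take the supremum over $h$. For almost every $t$ we get
\[
\omega^n(\eta,u^\nu(t))_\tau^\tau+\eta^{-\tau}\omega^{n+1}(\eta,\varphi^\nu(t))_\tau^\tau\le C\eta^\beta\int_{\Td}\rho(t,x)^{-\beta'}\,dx .
\]
We multiply by $\eta^{-\alpha\tau-1}$ and integrate over $\eta\in(0,1)$, which is possible since $\beta>\alpha\tau$. Then we integrate over $t$ and apply Lemma \ref{integrable}. The $L_\tau$-norms are controlled by \eqref{semiconc}. This proves \eqref{mainineq}, and the moment bounds follow from \eqref{expmom}.
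\end{proof}

The condition $\alpha\tau<1$ cannot be relaxed, for any Hamiltonian, any noise or any dimension.

\begin{thm}\label{sharp}
Let $H$ and $(g^\kappa)$ satisfy Assumption \ref{A}. There is $A>0$ such that, for $\varphi_0(x)=A\cos(2\pi x_1)$, the following holds with probability at least $1/2$. For all $t\in[T/2,T]$ and all $\alpha,\tau>0$ with $\alpha\tau\ge1$,
\[
\varphi^0(t)\notin B^{1+\alpha}_{\tau,\tau},\qquad u^0(t)\notin B^\alpha_{\tau,\tau},
\]
and the corresponding quasi-norms of $\varphi^\nu(t)$ and $u^\nu(t)$ tend to infinity as $\nu\to0$.
\end{thm}

\begin{proof}
Choose $R_0$ such that $\sup|\nabla F|<R_0$ with probability at least $1/2$. We work on this event and fix $t\in[T/2,T]$.

Suppose first that $F$ is smooth. A straight line starting at the nearest minimum point of $\varphi_0$ shows that $\psi^0(t,x)\le-A+C'$, where $C'$ depends only on $H$, $T$ and $R_0$. Since $\cL\ge-H(\nabla F)$, a minimizer starting at $q$ has total cost at least $\varphi_0(q)-C'$, after enlarging $C'$. If $A>2C'$, all minimizers therefore start in $\{\cos(2\pi q_1)<0\}$.

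The flow \eqref{flow} depends continuously on $F\in C([0,T];C^K)$, and \eqref{upper} is stable under the approximation in Remark \ref{smooth}. So, for the actual forcing, every $x\in\R^d$ admits a point $q$ such that
\[
X_t(q)=x,\qquad\cos(2\pi q_1)\le0,\qquad P_t(q)\text{ is a supergradient of }\psi^0(t,\cdot)\text{ at }x .
\]
For $k\in\Z$, let $Z_k$ be the set of those $x$ which admit such a $q$ with $q_1\in[k+\frac14,k+\frac34]$. The function $X_t(q)-q$ is bounded, and the superdifferential of a semiconcave function has a closed graph. Hence the $Z_k$ form a locally finite closed cover of $\R^d$, and each of them is bounded in the direction $e_1$. By connectedness, every line parallel to $e_1$ contains a point that belongs to two of these sets. The flow is injective in phase space, so there are two different supergradients at this point. Thus the set where $\varphi^0(t,\cdot)$ is not differentiable has positive $(d-1)$-dimensional Hausdorff measure.

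By semiconcavity, $u^0(t)$ has bounded variation. A Lipschitz function is differentiable at each point where its gradient has an approximate limit. So the approximate discontinuity set of $u^0(t)$ has positive $(d-1)$-dimensional measure. By the Federer--Vol'pert theorem \cite[Theorem 3.78]{AFP}, the same holds for the jump set. The jump part of $D^2\varphi^0(t)$ is therefore a non-zero, negative semidefinite matrix measure, and one of its diagonal entries, say the $i$-th, is non-zero. By the slicing theorem \cite[Section 3.11]{AFP}, the function $\partial_i\varphi^0(t,\cdot)$ has a jump on each line in a set of lines parallel to $e_i$ of positive measure.

On such a line, let $z$ be a jump point and $k\ne0$ the size of the jump. Let $n>\alpha$. As $h\downarrow0$, we have, uniformly in $y$,
\begin{align*}
\Delta^n_{he_i}\partial_i\varphi^0(t,y)&=k+o(1)&&\text{for }0<y_i+nh-z_i<h,\\
\Delta^{n+1}_{he_i}\varphi^0(t,y)&=k\,(y_i+(n+1)h-z_i)+o(h)&&\text{for }0<y_i+(n+1)h-z_i<h .
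\end{align*}
Integrating along the lines and applying Fatou's lemma across them gives
\[
\liminf_{\eta\to0}\eta^{-1}\omega^n(\eta,u^0(t))_\tau^\tau>0,\qquad\liminf_{\eta\to0}\eta^{-1-\tau}\omega^{n+1}(\eta,\varphi^0(t))_\tau^\tau>0 .
\]
Hence both quasi-norms are infinite if $\alpha\tau\ge1$. The last assertion follows by lower semicontinuity.
\end{proof}

We now translate these theorems into approximation rates. Since the solution changes with $(\omega,t)$, we let the number of wavelets depend on $(\omega,t)$ and measure its average.

\begin{cor}\label{approx}
Let $p\in(1,\infty)$. Let either $f^\nu=\varphi^\nu$ and $s_*=1+1/p$, or $f^\nu=u^\nu$ and $s_*=1/p$. Suppose that
\[
0<\alpha<s_*\,\frac d{d-1},\qquad\frac1\tau=\frac\alpha d+\frac1p,
\]
and that Assumption \ref{A} holds with $K$ sufficiently large. Then $(f^\nu)_{\nu\in[0,1]}$ is bounded in $L_\tau(\Omega\times[0,T];B^\alpha_{\tau,\tau})$. For every $\nu\in[0,1]$ and $N\ge1$ there is an integer-valued process $N(t)$ such that
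\[
\E\int_0^TN(t)\,dt\le C_*N,\qquad\Big(\E\int_0^TE_{N(t)}(f^\nu(t))_p^p\,dt\Big)^{1/p}\le C_*N^{-\alpha/d}.
\]
The deterministic constant $C_*$ does not depend on $\nu$ or $N$.
\end{cor}

\begin{proof}
The condition on $\alpha$ is equivalent to $\alpha<1+1/\tau$ in the first case and to $\alpha<1/\tau$ in the second. So the boundedness follows from Theorem \ref{main}. Put $N(t)=\lceil N\|f^\nu(t)\|_{B^\alpha_{\tau,\tau}}^\tau\rceil$. By Theorem \ref{jackson} and the identity $p-\tau\alpha p/d=\tau$,
\[
E_{N(t)}(f^\nu(t))_p^p\le\mathrm{const}\cdot N^{-\alpha p/d}\,\|f^\nu(t)\|_{B^\alpha_{\tau,\tau}}^\tau .
\]
It remains to integrate over $\Omega\times[0,T]$.
\end{proof}

These orders are optimal. In the situation of Theorem \ref{sharp}, the converse statements in Theorem \ref{jackson} show that no $\nu$-independent $L_p$-rate for $f^\nu(t)$ can exceed $s_*/d$ for uniform approximation. For $d\ge2$, none can exceed $s_*/(d-1)$ for $N$-term approximation.

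\begin{ex}
Consider the stochastic Burgers equation $du=(\nu u_{xx}-uu_x)\,dt+\sum_\kappa g^\kappa_x\,dw^\kappa_t$ on the circle, with a deterministic smooth initial value and finitely many forced Fourier modes. The mean value of $u$ can be absorbed into $H$, and Assumption \ref{A} holds for every $K$. Uniform approximation of $u$ in $L_2$ has, in general, no $\nu$-independent order better than $N^{-1/2}$. Wavelet approximation with $N$ terms on average has order $N^{-r}$ for every $r$, given a sufficiently regular basis. The constant does not depend on the Reynolds number.
\end{ex}

\begin{ex}
For the KPZ equation with smooth noise and $p=2$, the limit Sobolev smoothness of $\varphi^\nu$ is $3/2$. The limit smoothness in the scale \eqref{scale} is $3d/(2(d-1))$, that is, $3$ for $d=2$ and $9/4$ for $d=3$. This is the exponent found in \cite{DD} for the Dirichlet problem on Lipschitz domains. In terms of approximation order, the random shock set therefore costs no more than a Lipschitz boundary.
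\end{ex}

\begin{ex}
The result is also of interest without noise. Let $u_t+f(u)_x=\nu u_{xx}$ on the circle, with smooth initial value and any smooth flux satisfying $f''>0$. By the maximum principle, $f$ can be changed outside a compact interval so that Assumption \ref{A}(i) holds. Thus $u^\nu$ is bounded in $L_\tau(0,T;B^\alpha_{\tau,\tau})$, $1/\tau=\alpha+1$, for every $\alpha>0$, uniformly in $\nu\in[0,1]$. These are the spaces of \textsc{DeVore, Lucier} \cite{DL}. Theorem \ref{pointwise} and Lemma \ref{integrable} also give
\[
\sup_{0<\nu\le1}\int_0^T\!\!\int_{\mathbb T}|\partial_x^ju^\nu|^r\,dx\,dt<\infty\qquad\text{for all }j\in\N\text{ and }0<r<1/j .
\]
\end{ex}

\appendix
\section{A priori bounds and the vanishing viscosity rate}\label{app}

We prove Lemma \ref{apriori}. The arguments are known, see \cite{CD,CG} for the rate. We include them because we need constants that involve no time derivatives of $F$.

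Let $\nu>0$. The bound $|\psi^\nu|\le C$ follows by comparison with functions that are affine in $t$ and constant in $x$. Write $\psi=\psi^\nu$ and $\varphi=\psi+F$, and let $m(t)$ be the maximum of $\psi_{ee}(t,x)$ over all $x$ and all unit vectors $e$. On each line parallel to a coordinate axis, $\psi$ is periodic and has second derivative at most $m(t)$. Hence $|\nabla\psi(t,\cdot)|\le\sqrt d\,m(t)$. Differentiating \eqref{psi} twice gives
\[
\partial_t\psi_{ee}+D^2H(\nabla\varphi)[\nabla\varphi_e,\nabla\varphi_e]+DH(\nabla\varphi)\cdot(\nabla\psi_{ee}+\nabla F_{ee})=\nu\Delta\psi_{ee}+\nu\Delta F_{ee}.
\]
Suppose that $m$ reaches a level $kR>m(0)$ for the first time, with $k$ large. At a maximum point we then obtain $\theta(kR-C_0R)^2\le C_0R\,(R+kR)$. This is impossible if $k$ exceeds a constant of type $C_0$. So \eqref{semiconc} holds for $\nu>0$. The gradient bound and classical parabolic theory \cite{LSU} give a smooth solution on $[0,T]$.

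Now let $0<\nu'<\nu\le1$ and $\chi=\psi^\nu-\psi^{\nu'}$. Then $\chi(0,\cdot)=0$ and
\[
\partial_t\chi+b\cdot\nabla\chi-\nu\Delta\chi=(\nu-\nu')\Delta\varphi^{\nu'},\qquad b=\int_0^1DH\big(r\nabla\varphi^\nu+(1-r)\nabla\varphi^{\nu'}\big)\,dr .
\]
Since $\Delta\varphi^{\nu'}\le C$, the maximum principle gives $\chi\le C\nu$. For the lower bound, note that $CI-D^2\varphi^\nu$ and $CI-D^2\varphi^{\nu'}$ are positive semidefinite. Together with $\theta I\le D^2H\le\Lambda I$, this yields
\[
\dv b\le C+\tfrac\theta2\,\Delta\varphi^{\nu'} .
\]
Fix $(t,x)$, and let $\pi$ solve the adjoint equation $\partial_s\pi+\dv(b\pi)+\nu\Delta\pi=0$ on $[0,t]\times\Td$. As terminal value $\pi(t)$ we take the periodized Gaussian density with mean $x$ and covariance $\nu^2I$. Each $\pi(s)$ is a positive probability density, and
\[
\frac d{ds}\int\pi\log\pi=-\int\pi\dv b+\nu\int\frac{|\nabla\pi|^2}\pi\ge-\int\pi\dv b .
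\]
We have $\int\pi(0)\log\pi(0)\ge0$ by Jensen's inequality, and $\int\pi(t)\log\pi(t)\le C_0\log(e/\nu)$. Therefore $\int_0^t\!\int\pi\dv b\ge-C_0\log(e/\nu)$. By duality,
\[
\int\chi(t)\,\pi(t)=(\nu-\nu')\int_0^t\!\!\int\pi\,\Delta\varphi^{\nu'}\ge-C\nu\log(e/\nu).
\]
Since $|\nabla\chi|\le C$, the left side differs from $\chi(t,x)$ by at most $C\nu$. Thus $|\psi^\nu-\psi^{\nu'}|\le C\nu\log(e/\nu)$. It follows that $\psi^{\nu'}$ converges uniformly as $\nu'\to0$. By stability, the limit is the viscosity solution $\psi^0$. This proves \eqref{rate}, and also \eqref{semiconc} for $\nu=0$.\qed

\end{document}
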